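# A short proof of the Becker–Dougherty theorem on disjoint Borel uniformizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker and Dougherty found a closed subset of the unit square that has uncountable vertical sections but no uncountable family of disjoint Borel uniformizations of bounded rank. Their proof uses Steel's tagged trees, a forcing extension satisfying Martin's Axiom, and Shoenfield absoluteness. We give a short proof that uses none of these. The main step is a translation in a Polish group, which reduces the theorem to the fact that the Borel hierarchy does not collapse.

## 1. Introduction

Let $I=[0,1]$. A *uniformization* of $B\subseteq I\times I$ is a function $f\colon I\to I$ whose graph lies in $B$. Two uniformizations are *disjoint* if their graphs are disjoint.

Larman [6] showed that a closed set with all vertical sections uncountable has $\aleph_1$ pairwise disjoint Borel uniformizations. Answering questions of Mauldin, Becker and Dougherty showed that this is best possible.

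**Theorem** (Becker–Dougherty [1, Theorem 1]). *There is a closed set $B\subseteq I\times I$, with all vertical sections uncountable, such that for each $1\le\alpha<\omega_1$, every family of pairwise disjoint $\mathbf\Sigma^0_\alpha$-measurable uniformizations of $B$ is countable.*

A family of Borel functions has ranks bounded below $\omega_1$ exactly when all its members are $\mathbf\Sigma^0_\alpha$-measurable for a single $\alpha<\omega_1$. So this is the full statement of [1]. It implies that $B$ does not have $\aleph_2$ disjoint Borel uniformizations.

### Previous work

The proof in [1] has three stages.

1. It proves a theorem of Stern [14]: for each $\alpha$, some Borel set is not a union of fewer than $\operatorname{cov}(\mathcal M)$ sets of class $\mathbf\Pi^0_\alpha$. Here $\operatorname{cov}(\mathcal M)$ is the least number of meager sets that cover a perfect Polish space. This stage uses Steel's tagged trees and his Retagging Lemma [13].
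2. It builds a universal pair of disjoint coanalytic sets by the reduction theorem. A construction of Mauldin [9, Example 3.2] turns this pair into a closed set. The theorem follows if $\operatorname{cov}(\mathcal M)>\aleph_1$.
3. It removes that hypothesis by forcing $\mathrm{MA}+\neg\mathrm{CH}$ and applying Shoenfield absoluteness.

Solecki [12] gave another proof of Stern's theorem, using effective descriptive set theory. Miller [10] proved an extension to $\omega_1$-Borel sets, again with Steel forcing. Mátrai [8] developed a theory of topological Hurewicz test pairs, which distinguish Borel classes by Baire category in suitable topologies. These works bear on the first stage. I know of no proof of the uniformization theorem other than the one in [1].

### What is new

The contribution of this note is the proof, which simplifies all three stages.

1. The tagged trees and the Retagging Lemma are replaced by the one-paragraph lemma in Step 3 below. We write a Borel set as an iterated *limit* of clopen sets. Limits are additive, so the labelings of the corresponding tree that respect limits form a group. By translating in this group, we turn a simple description that is correct generically into one that is correct everywhere.
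2. The coanalytic reduction theorem is replaced by the existence of fixed points of monotone maps.
3. Forcing, absoluteness and cardinal invariants are replaced by the pigeonhole principle.

The passage from two analytic sets to a closed set in Step 1 is the construction of Mauldin used in [1], where the underlying idea is attributed to Hurewicz. Applying a category quantifier to translates is the idea of the Vaught transform [15]. It is standard in the study of Polishable subgroups, where groups of arbitrarily high Borel complexity are well known [3, 4, 7]. Our use of it is a Baire category analogue of the self-correction of linear functions [2].

## 2. Background

We use the basic properties of Borel sets, analytic sets and Baire category [5], together with three textbook facts. Each of the three has a proof of a few lines, given in the appendix.

**(A)** (Knaster–Tarski.) For any set $S$, every order-preserving map $\{0,1\}^S\to\{0,1\}^S$ has a fixed point.

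**(B)** (Lebesgue; [5, 22.4].) For each $1\le\alpha<\omega_1$, some Borel subset of $2^\omega$ is not $\mathbf\Sigma^0_\alpha$.

**(C)** (Montgomery [11]; [5, 22.22].) If $Y,W$ are Polish spaces and $D\subseteq Y\times W$ is $\mathbf\Sigma^0_\alpha$, then $\{y\in Y: D_y\text{ is nonmeager in }W\}$ is $\mathbf\Sigma^0_\alpha$.

From now on, $S=\omega^{<\omega}$ is the set of finite sequences of natural numbers. The empty sequence is $\langle\rangle$, and juxtaposition denotes concatenation. A *tree* is a possibly empty subset of $S$ closed under initial segments. It is *well-founded* if it has no infinite branch.

## 3. Proof of the theorem

### Step 1. The closed set

The space $X=\{0,1,*\}^S$ is homeomorphic to the Cantor set, so we regard it as a closed subset of $I$. Say that $z\in\{0,1\}^S$ *solves* $x\in X$ if, for all $s\in S$,

$$
z(s)=\begin{cases}x(s)&\text{if }x(s)\ne *,\\ \limsup_n z(sn)&\text{if }x(s)=*.\end{cases}
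$$

The right side is order-preserving in $z$, so by (A) every $x\in X$ has a solution. The relation "$z$ solves $x$" is Borel. Hence the sets

$$
A_i=(I\setminus X)\cup\{x\in X: x\text{ has a solution } z \text{ with } z(\langle\rangle)=i\}\qquad(i=0,1)
$$

are nonempty and analytic, and $A_0\cup A_1=I$.

Let $J_0$ and $J_1$ be the sets of irrationals in $(0,\frac12)$ and $(\frac12,1)$ respectively. Each $J_i$ is homeomorphic to $\omega^\omega\times\omega^\omega$, and each $A_i$ is a continuous image of $\omega^\omega$. By ignoring the second factor, we get a continuous map $\pi\colon J_0\cup J_1\to I$ such that $\pi(J_i)=A_i$ and every point of $I$ has uncountably many preimages. Put

$$
B=\text{the closure in } I\times I \text{ of }\ \{(\pi(t),t):t\in J_0\cup J_1\}.
$$

Every vertical section of $B$ is uncountable. By continuity of $\pi$,

$$
\text{if }(x,t)\in B\text{ and }t\in J_i,\text{ then }x=\pi(t)\in A_i. \tag{1}
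$$

### Step 2. A Polish group

Fix $\alpha$. By (B), choose a Borel set $P\subseteq 2^\omega$ that is not $\mathbf\Sigma^0_\alpha$.

Like every Borel subset of $2^\omega$, the set $P$ is an iterated limit of clopen sets. That is, there are a well-founded tree $T$ and functions $h_s\colon 2^\omega\to\{0,1\}$, for $s\in S$, such that

$$
h_{\langle\rangle}=1_P,\qquad h_s=\lim_n h_{sn}\ \text{ pointwise for }s\in T,\qquad h_s\ \text{ is continuous for }s\notin T. \tag{2}
$$

Indeed, a clopen set has such a representation with $T$ empty. If $1_P=\lim_n 1_{P_n}$ and $(T^n,h^n)$ represents $P_n$, then $P$ is represented by $T=\{\langle\rangle\}\cup\{ns:n\in\omega,\ s\in T^n\}$, with $h_{\langle\rangle}=1_P$ and $h_{ns}=h^n_s$. So the representable sets form a monotone class containing the clopen algebra, and hence include all Borel sets.

Under coordinatewise addition modulo 2, the set

$$
G=\{z\in\{0,1\}^S: z(s)=\lim_n z(sn)\text{ for all }s\in T\}
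$$

is a group. To topologize it, let $C$ be the countable group of eventually constant binary sequences, with the **discrete** topology. Identify $G$ with

$$
\{(z,c)\in\{0,1\}^S\times C^T:\ c_s(n)=z(sn)\text{ and }\lim c_s=z(s)\text{ for all }s\in T,\ n\in\omega\}.
$$

This subgroup is closed, because every function on the discrete space $C$ is continuous. So $G$ is a Polish group, and each coordinate $z\mapsto z(s)$ is continuous on it. The two cosets

$$
G_i=\{z\in G:z(\langle\rangle)=i\}\qquad(i=0,1)
$$

are clopen. They are nonempty, since $G$ contains both constant functions.

Define a continuous map $\varphi\colon G\to X$ by erasing the values on $T$:

$$
\varphi(z)(s)=\begin{cases}*&\text{if }s\in T,\\ z(s)&\text{if }s\notin T.\end{cases}
$$

Then $z$ solves $\varphi(z)$, and it is the only solution. For if two solutions differ at $s$, then $s\in T$ and they differ at some $sn$; repeating this would give an infinite branch of $T$. Consequently, for $z\in G$,

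$$
\text{if }\varphi(z)\in A_i,\text{ then }z\in G_i. \tag{3}
$$

### Step 3. Translation

**Lemma.** *There is no $\mathbf\Sigma^0_\alpha$ subset $E$ of $X$ such that $\varphi^{-1}(E)\cap G_0$ is meager and $\varphi^{-1}(E)\cap G_1$ is nonmeager.*

*Proof.* Suppose $E$ is such a set. For $a\in2^\omega$, put $h(a)=(h_s(a))_{s\in S}$. By (2), $h(a)\in G_1$ if $a\in P$, and $h(a)\in G_0$ otherwise. The map $(a,w)\mapsto\varphi(h(a)+w)$ from $2^\omega\times G_0$ to $X$ is continuous, since its $s$-th coordinate is $*$ for $s\in T$ and is $h_s(a)+w(s)$ for $s\notin T$. So

$$
D=\{(a,w)\in 2^\omega\times G_0:\varphi(h(a)+w)\in E\}
$$

is $\mathbf\Sigma^0_\alpha$. For fixed $a$, let $i=1_P(a)$. Translation by $h(a)$ is a homeomorphism of $G_0$ onto $G_i$, and it carries $D_a$ onto $\varphi^{-1}(E)\cap G_i$. Therefore

$$
a\in P\iff D_a\text{ is nonmeager in }G_0 .
$$

By (C), $P$ is $\mathbf\Sigma^0_\alpha$, a contradiction. ∎

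### Step 4. Pigeonhole

Let $f$ be a $\mathbf\Sigma^0_\alpha$-measurable uniformization of $B$, and put

$$
E=\{x\in X:f(x)>\tfrac12\},\qquad N=\{z\in G:f(\varphi(z))\in\mathbb Q\}.
$$

The set $E$ is $\mathbf\Sigma^0_\alpha$ in $X$. If $z\in G\setminus N$, then $f(\varphi(z))\in J_i$ for some $i$, and then $z\in G_i$ by (1) and (3). Thus $\varphi^{-1}(E)$ and $G_1$ agree outside $N$. Since $G_1$ is nonmeager, the Lemma shows that $N$ is nonmeager.

Hence there is a rational $q$ for which the Borel set $\{z\in G:f(\varphi(z))=q\}$ is nonmeager. This set is comeager in some nonempty member $U$ of a fixed countable base of $G$. Assign such a pair $(q,U)$ to $f$.

The objects $G$ and $\varphi$ do not depend on $f$. If $f$ and $f'$ are assigned the same pair $(q,U)$, the Baire category theorem gives $z\in U$ with

$$
f(\varphi(z))=q=f'(\varphi(z)),
$$

so $f$ and $f'$ are not disjoint. There are only countably many pairs $(q,U)$. Hence every family of pairwise disjoint $\mathbf\Sigma^0_\alpha$-measurable uniformizations of $B$ is countable. ∎

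## 4. Two by-products

**A stronger conclusion.** Countably many comeager subsets of $U$ have a common point. So Step 4 shows that, for each $\alpha$, the $\mathbf\Sigma^0_\alpha$-measurable uniformizations of $B$ fall into countably many classes, such that any countably many graphs from one class pass through a common point.

**Stern's theorem.** The proof above does not use the result of Stern stated as Theorem 2 in [1], but the Lemma also proves it.

The continuous map $\varphi$ is injective, since $z$ is the only solution of $\varphi(z)$. So $R=\varphi(G_1)$ is Borel, by the Lusin–Souslin theorem that injective continuous images of Polish spaces are Borel [5, 15.1]. If $E\subseteq R$ is $\mathbf\Sigma^0_\alpha$ in $X$, then $\varphi^{-1}(E)$ misses $G_0$, so it is meager in $G_1$ by the Lemma. The Polish space $G_1$ is perfect, because the coordinates properly extending any $s\notin T$ can be varied freely. Hence $R$ is not a union of fewer than $\operatorname{cov}(\mathcal M)$ sets of class $\mathbf\Sigma^0_\alpha$ in $X$. Replacing $\alpha$ by $\alpha+1$ and embedding $X$ in $\omega^\omega$ gives the statement in [1].

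## Appendix. Proofs of the textbook facts

**(A)** Let $\Psi$ be order-preserving and put $z=\sup\{y:y\le\Psi(y)\}$. Each such $y$ satisfies $y\le\Psi(y)\le\Psi(z)$, so $z\le\Psi(z)$. Then $\Psi(z)\le\Psi(\Psi(z))$, so $\Psi(z)\le z$.

**(B)** We define Borel sets $U_\alpha\subseteq2^\omega\times2^\omega$ whose sections include all $\mathbf\Sigma^0_\alpha$ subsets of $2^\omega$. Let $(V_n)$ be a base of $2^\omega$, and put $U_1=\{(c,a):\exists n\,(c(n)=1\text{ and }a\in V_n)\}$. For $\alpha>1$, let $(\beta_n)$ list each ordinal in $[1,\alpha)$ infinitely often. View $c\in 2^\omega$ as a sequence $(c_n)$ in $2^\omega$, and put $U_\alpha=\{(c,a):\exists n\ (c_n,a)\notin U_{\beta_n}\}$. The Borel set $\{a:(a,a)\notin U_\alpha\}$ is not a section of $U_\alpha$, so it is not $\mathbf\Sigma^0_\alpha$.

**(C)** For open $U\subseteq W$, put $D^U=\{y:D_y\cap U\text{ is nonmeager}\}$. We show by induction on $\alpha$ that $D^U$ is $\mathbf\Sigma^0_\alpha$. If $D$ is open, then $D^U$ is the projection of $D\cap(Y\times U)$, which is open. If $\alpha>1$, then $D$ is the union of the complements of sets $D_n\in\mathbf\Sigma^0_{\beta_n}$ with $\beta_n<\alpha$. By the Baire property,

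$$
D^U=\bigcup_n\bigcup_V\,\bigl(Y\setminus (D_n)^V\bigr),
$$

where $V$ ranges over the nonempty subsets of $U$ in a countable base of $W$. This set is $\mathbf\Sigma^0_\alpha$ by the induction hypothesis.

## References

1. H. Becker and R. Dougherty, *On disjoint Borel uniformizations*, Adv. Math. 146 (1999), 167–174; arXiv:math/9610207.
2. M. Blum, M. Luby and R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. System Sci. 47 (1993), 549–595.
3. I. Farah and S. Solecki, *Borel subgroups of Polish groups*, Adv. Math. 199 (2006), 499–541.
4. G. Hjorth, A. S. Kechris and A. Louveau, *Borel equivalence relations induced by actions of the symmetric group*, Ann. Pure Appl. Logic 92 (1998), 63–112.
5. A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.
6. D. G. Larman, *Projecting and uniformizing Borel sets with $K_\sigma$ sections, II*, Mathematika 20 (1973), 233–246.
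7. M. Lupini, *Complexity classes of Polish subgroups*, arXiv:2202.01965, version of November 2026.
8. T. Mátrai, *Covering $\Sigma^0_\xi$-generated ideals by $\Pi^0_\xi$ sets*, Comment. Math. Univ. Carolin. 48 (2007), 245–268.
9. R. D. Mauldin, *Borel parametrizations*, Trans. Amer. Math. Soc. 250 (1979), 223–234.
10. A. W. Miller, *The hierarchy of $\omega_1$-Borel sets*, arXiv:1107.5022.
11. D. Montgomery, *Non-separable metric spaces*, Fund. Math. 25 (1935), 527–533.
12. S. Solecki, *Decomposing Borel sets and functions and the structure of Baire class 1 functions*, J. Amer. Math. Soc. 11 (1998), 521–550.
13. J. R. Steel, *Forcing with tagged trees*, Ann. Math. Logic 15 (1978), 55–74.
14. J. Stern, *Évaluation du rang de Borel de certains ensembles*, C. R. Acad. Sci. Paris Sér. A–B 286 (1978), A855–A857.
15. R. Vaught, *Invariant sets in topology and logic*, Fund. Math. 82 (1974), 269–294.
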